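# Counting Simple Paths up to the Critical Point: A Deterministic FPTAS and Influence Maximization without Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

The *path sum* $Z(s,t)$ of a weighted directed graph is the total weight of the simple paths from $s$ to $t$, where the weight of a path is the product of its edge weights. It is the two-point function of the self-avoiding walk. It also gives the activation probabilities in the *Linear Threshold* (LT) model of social influence. Computing it exactly is #P-hard.

We give a deterministic fully polynomial-time approximation scheme (FPTAS) for $Z(s,t)$ whenever the weight matrix has spectral radius at most $1$. We also give one for undirected graphs of maximum degree $\Delta$ with common edge weight $\lambda\le 1/(\Delta-1)$. The error is relative, the degrees may be unbounded, and the critical points are included. Both thresholds are sharp: beyond them, approximation is NP-hard.

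For the LT model, we obtain an FPTAS for the influence spread and for every activation probability, on arbitrary graphs with arbitrary admissible weights. This yields a deterministic polynomial-time $(1-1/e-\epsilon)$-approximation for influence maximization, derandomizing the LT guarantee of Kempe, Kleinberg and Tardos.

## 1 Introduction

Summing over the *walks* of a graph is a matter of linear algebra. Summing over its *simple paths* is much harder, because the possible continuations of a path depend on every vertex it has visited. Counting simple $s$-$t$ paths is one of Valiant's original #P-complete problems [21].

Let $G=(V,E)$ be a directed graph with $n$ vertices and a non-negative weight matrix $W=(w(u,v))$. We study
$$Z(s,t)=\sum_{\gamma:\ \text{simple path from } s\text{ to }t}\ \ \prod_{(u,v)\in\gamma}w(u,v).$$
Two lines of research lead to this quantity.

**Influence in the LT Model.** Kempe, Kleinberg and Tardos [12] showed that greedy seed selection gives a $(1-1/e-\epsilon)$-approximation for influence maximization. Their algorithm estimates the influence spread by random simulation, and they left open how to compute it. Chen, Yuan and Zhang [4] proved that exact computation is #P-hard in the LT model. In this model the spread is a sum of path sums for a matrix whose columns sum to at most $1$. For the standard weights, the inverse in-degrees, every nonzero column sums to exactly $1$, so there is no slack.

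*Sampling.* The known polynomial-time algorithms with the above guarantee on general graphs use forward simulation or reverse sampling [3, 12, 20].

*Deterministic methods.* The spread can be computed exactly on acyclic graphs [4]. For general graphs there are heuristics based on acyclic subgraphs [4] or on listing heavy paths [9], as well as upper and lower bounds [13]. None of these is an approximation scheme. To our knowledge, the following question has remained open:

> *Can the LT influence spread be approximated, and maximized within $1-1/e-\epsilon$, in deterministic polynomial time?*

**The Self-Avoiding Walk.** When all edges have weight $\lambda$, the path sum is a basic partition function of statistical physics [16]. At $\lambda=1$, even approximate counting is hard [11, 24]. For the hard-core model, the boundary between easy and hard parameters is the critical point of the $\Delta$-regular tree [19, 22]. For the self-avoiding walk, the critical point of that tree is $1/(\Delta-1)$.

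> *Is $1/(\Delta-1)$ the computational threshold for simple paths, and on which side does the critical point fall?*

The difficulty here is relative error. A path sum may be exponentially small, and a random walk from $s$ to $t$ may be simple with only exponentially small probability.

**Our Contributions.** We answer both questions.

- *A General Approximation Scheme.* Our deterministic algorithm, *PathPush*, approximates $Z(s,t)$ within relative error $\epsilon$. Its running time is polynomial in the input length, in $1/\epsilon$, and in an efficiently computable bound $B$ on the weight of round trips (Theorem 4.1).

- *Two Sharp Thresholds.* There is an FPTAS when the spectral radius of $W$ is at most $1+O(\log n/n)$. Approximation is NP-hard at $1+n^{c-1}$ for every fixed $c\in(0,1)$ (Theorem 5.1). For maximum degree $\Delta\ge3$, there is an FPTAS for $\lambda\le1/(\Delta-1)$, and approximation is NP-hard for every larger $\lambda$ (Theorem 5.2).

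- *Influence Maximization without Sampling.* On every LT instance, the activation probabilities and the spread have an FPTAS. A $(1-1/e-\epsilon)$-approximate seed set can be found in deterministic polynomial time (Theorem 6.1).

The closest technique is that of Yin and Zhang [25]. They approximate partition functions of spin systems by greedily compressing sums of products, measuring the error in $L^2$ under an auxiliary Markov chain. We use this method of compression. By itself, it controls only an additive error on the scale of all walks, which can be exponentially larger than $Z(s,t)$. Our main step converts it into a relative guarantee without assuming any decay of correlations. We first discard the paths that use rarely visited vertices. We then show that replacing paths by walks loses only a polynomial factor at the vertices that remain.

**Paper Organization.** Section 2 fixes the notation, and Section 3 presents two known tools. Section 4 describes and analyzes PathPush. Section 5 proves the thresholds, and Section 6 treats the LT model. Sections 7 and 8 contain further related work and concluding remarks.

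## 2 Problem Formulation

The graph $G$ has $n\ge2$ vertices and no self-loops or parallel edges. Edge weights are positive rationals written in binary, and $w(u,v)=0$ for non-edges. An undirected edge is treated as two opposite directed edges. The spectral radius of $W$ is denoted by $\rho(W)$.

**Walks and Paths.** A *walk* is a sequence $\omega=(v_0,\dots,v_\ell)$ in which each $(v_i,v_{i+1})$ is an edge. Its weight $w(\omega)$ is the product of its edge weights, and equals $1$ if $\ell=0$. A *path* is a walk with distinct vertices. In particular, $Z(u,u)=1$.

In set operations we identify a walk with its vertex set. For a path $\gamma$, we write:

- $\mathrm{end}(\gamma)$ for its last vertex;
- $\gamma^\circ$ for the set of its other vertices;
- $\gamma[x,y]$ for its subpath from $x$ to $y$;
- $\gamma v$ for its extension by a vertex $v$.

**Walks with Memory.** Fix an integer $r\ge1$. A walk has *memory $r$* if $v_i\ne v_j$ whenever $0<|i-j|\le r$ (see [16]). All walks have memory $1$, and the walks with memory $2$ are the non-backtracking ones. Our main applications use only these two values.

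Let $\mathcal W(u,v)$ be the set of memory-$r$ walks from $u$ to $v$ with at most $n-1$ edges. For $X\subseteq V$, let $R_X(u,v)$ be the total weight of the walks in $\mathcal W(u,v)$ that avoid $X$, and put $R=R_\emptyset$. Every path from $u$ to $v$ belongs to $\mathcal W(u,v)$, so $Z(u,v)\le R(u,v)$.

**States.** A *state* is a path with at most $r$ vertices. Let $N\le2n^r$ be the number of states. The state of a memory-$r$ walk consists of its last $r$ vertices, or of the whole walk if it is shorter.

Write $a\to b$ if $b$ is the state of $av$ for some out-neighbor $v\notin a$ of $\mathrm{end}(a)$. This transition has weight $w(a,b)=w(\mathrm{end}(a),\mathrm{end}(b))$. Memory-$r$ walks from $u$ correspond exactly to transition sequences from the state $(u)$. Hence, for given $u$ and $X$, dynamic programming computes all the values $R_X(u,\cdot)$ with $O(n^2N)$ arithmetic operations.

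**The Round-Trip Bound.** Define
$$B=\max_{u,v\in V}R(u,v)\,R(v,u).$$
This number is computable by the same dynamic program. Taking $u=v$ shows that $B\ge1$.

**Approximate Path Sum.** Given $G,w,s,t$ and a rational $\epsilon\in(0,1)$, the task is to return $\hat Z$ with $|\hat Z-Z(s,t)|\le\epsilon Z(s,t)$. An FPTAS does so deterministically, in time polynomial in the input length and $1/\epsilon$.

## 3 Preliminaries of Path Counting

### 3.1 The Push Approach

Push algorithms for PageRank [1] maintain a *reserve* of mass that has been accounted for and a *residue* that is still to be propagated. Pushing all residues simultaneously reproduces the power iteration over walks [23]. We use this round-by-round form, but place the residues on paths instead of vertices.

**The Value of a Path.** Let $\gamma$ be a path from $s$ to $u$. Define $\mathrm{val}_t(\gamma)$ as the total weight of the paths from $u$ to $t$ that avoid $\gamma^\circ$. Then $0\le\mathrm{val}_t(\gamma)\le Z(u,t)$, and the one-vertex path $(s)$ has value $Z(s,t)$. Moreover,
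$$\mathrm{val}_t(\gamma)=\mathbf 1[u=t]+\sum_{v\notin\gamma}w(u,v)\,\mathrm{val}_t(\gamma v),\tag{1}$$
where the sum is over out-neighbors of $u$. For $u\ne t$, this splits a continuation according to its first edge. For $u=t$, the left side is $1$, and the sum vanishes because $t\in(\gamma v)^\circ$.

**The Push Operation.** To push a residue $x$ held by $\gamma$, add $x$ to the reserve of $u$. Then replace $\gamma$ by its extensions $\gamma v$ with $v\notin\gamma$, giving each the residue $x\cdot w(u,v)$. By (1), the reserve of $t$ plus the total value of the residues is unchanged.

**A Running Example.** Pushing alone is exact, but it creates exponentially many paths. Keeping only the heavy ones, as in [9], does not give an approximation scheme.

Take the complete graph with all weights $1/(n-1)$. The $j$-edge paths from $s$ have total weight $\prod_{i=0}^{j-1}(1-i/(n-1))$, so $\sum_tZ(s,t)=\Theta(\sqrt n)$. Each length contributes at most $1$, and a single $j$-edge path weighs $(n-1)^{-j}$. Thus any polynomial-size collection of paths has total weight $O(1)$. The retained paths must therefore be reweighted to represent the others.

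### 3.2 Greedy Selection

The next lemma is the greedy form of Maurey's sampling argument [18]. It is closely related to kernel herding [5] and is the compression routine of [25]. We include its short proof.

**Lemma 3.1.** *Let $\phi_1,\dots,\phi_k$ be vectors with $\|\phi_i\|^2\le c$. Let $p$ be a probability vector, and let $\bar\phi=\sum_ip_i\phi_i$. Given $p$, the inner products $\langle\phi_i,\phi_j\rangle$ and an integer $L\ge1$, one can find indices $i_1,\dots,i_L$ such that*
$$\Big\|\frac1L\sum_{l=1}^L\phi_{i_l}-\bar\phi\Big\|^2\le\frac cL,$$
*using $\mathrm{poly}(k,L)$ arithmetic operations.*

*Proof.* Start with $y=0$. At each step, choose $i$ minimizing $\|y+\phi_i-\bar\phi\|^2$, and add $\phi_i-\bar\phi$ to $y$. These squared norms can be computed from the inner products. Their average under $p$ is
$$\|y\|^2+\sum_ip_i\|\phi_i-\bar\phi\|^2\le\|y\|^2+c.$$
Hence $\|y\|^2\le cL$ after $L$ steps. ∎

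## 4 A Deterministic Approximation Scheme

### 4.1 The PathPush Algorithm

PathPush works in rounds $j=0,\dots,n-1$. At the start of round $j$, the residue is a non-negative function $\mu_j$ on the $j$-edge paths from $s$. Its restriction to the paths with state $a$ is the *group* $\mu_{j,a}$. Each group is pruned, compressed and then pushed.

For a residue function $\mu$, define its *mass* and its *visit mass* at a vertex $z$ by
$$|\mu|=\sum_\gamma\mu(\gamma),\qquad \mu[z]=\sum_{\gamma:\,z\in\gamma^\circ}\mu(\gamma).$$
The parameters are
$$\theta=\frac{\epsilon}{4n^3NB},\qquad\eta=\frac{\theta^2}{3B},\qquad L=\Big\lceil\frac{2n}{\eta^2}\Big\rceil.\tag{2}$$
Consider a group $\mu=\mu_{j,a}$ with mass $m=|\mu|>0$ and endpoint $u=\mathrm{end}(a)$.

**Pruning.** While some vertex $z$ has current visit mass strictly between $0$ and $\theta m$, delete every path $\gamma$ with $z\in\gamma^\circ$. The number $m$ stays fixed during this process.

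Call the result $\mu'$, and let $P=\{z:\mu'[z]>0\}$. A vertex triggers at most one deletion step, so
$$|\mu|-|\mu'|\le n\theta m,\qquad\text{and}\qquad\mu'[z]\ge\theta m\ \text{ for all }z\in P.\tag{3}$$
Since $n\theta<1$, we have $|\mu'|>0$.

**Compression.** Associate with each surviving path $\gamma$ a vector $\phi(\gamma)$ with two kinds of coordinates:

- for each $z\in V$, the coordinate $\mathbf 1[z\in\gamma^\circ]$;
- for each $z\in V$ and $\omega\in\mathcal W(u,z)$, the coordinate $\sqrt{w(\omega)/R(u,z)}\cdot\mathbf 1[\omega\cap\gamma^\circ=\emptyset]$.

These vectors are never written down. Their inner products are
$$\langle\phi(\gamma_1),\phi(\gamma_2)\rangle=|\gamma_1^\circ\cap\gamma_2^\circ|+\sum_{z:\,R(u,z)>0}\frac{R_{\gamma_1^\circ\cup\gamma_2^\circ}(u,z)}{R(u,z)},\tag{4}$$
which we can compute. Also, $\|\phi(\gamma)\|^2\le2n$.

Apply Lemma 3.1 with $p=\mu'/|\mu'|$. Give each of the $L$ selected paths residue $|\mu'|/L$, adding up repetitions, and call the result $\mu''$. Its support lies in that of $\mu'$, and
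$$|\mu''|=|\mu'|,\qquad\Big\|\sum_\gamma\big(\mu''(\gamma)-\mu'(\gamma)\big)\phi(\gamma)\Big\|\le\eta m.\tag{5}$$
For an empty group, we set $\mu'=\mu''=0$.

> **Algorithm 1: PathPush**
>
> **Input:** $G,w,s,r,\epsilon$. **Output:** an estimate $\hat Z(t)$ for every $t\in V$.
>
> 1. Compute $R$, $B$ and the parameters in (2).
> 2. Set all reserves $\hat Z(t)$ to $0$. Let $\mu_0$ put residue $1$ on the path $(s)$.
> 3. For $j=0,\dots,n-1$, and for each state $a$ with $|\mu_{j,a}|>0$, let $u=\mathrm{end}(a)$ and do the following:
>    - Prune $\mu_{j,a}$ to obtain $\mu'_{j,a}$.
>    - Compress $\mu'_{j,a}$ to obtain $\mu''_{j,a}$.
>    - Add $|\mu''_{j,a}|$ to $\hat Z(u)$.
>    - For each $\gamma$ in the support of $\mu''_{j,a}$ and each out-neighbor $v\notin\gamma$ of $u$, set $\mu_{j+1}(\gamma v)=\mu''_{j,a}(\gamma)\,w(u,v)$.
> 4. Return $\hat Z$.

### 4.2 The Analysis

**Theorem 4.1.** *PathPush returns estimates with $|\hat Z(t)-Z(s,t)|\le\epsilon Z(s,t)$ for all $t\in V$. Its bit complexity is bounded by a fixed polynomial in the input length, $N$, $B$ and $1/\epsilon$.*

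**An Overview of the Analysis.** Let $\hat Z_j$ be the reserve at the start of round $j$. Define the *prediction*
$$F_j(t)=\hat Z_j(t)+\sum_\gamma\mu_j(\gamma)\,\mathrm{val}_t(\gamma).$$
Initially, $F_0(t)=Z(s,t)$. No path has $n$ edges, so $F_n(t)$ is the output. By (1), only pruning and compression change the prediction:
$$F_{j+1}(t)-F_j(t)=\sum_a\mathrm{err}_{j,a}(t),\qquad\mathrm{err}_{j,a}(t)=\sum_\gamma\big(\mu''_{j,a}(\gamma)-\mu_{j,a}(\gamma)\big)\mathrm{val}_t(\gamma).\tag{6}$$

We need three lemmas. The first lets us charge an error made at an intermediate vertex to $Z(s,t)$.

**Lemma 4.2.** *For all $x,t\in V$, we have $Z(s,x)\,Z(x,t)\le nB\cdot Z(s,t)$.*

The second bounds the residue that has passed through a given vertex.

**Lemma 4.3.** *For every round $j$, state $b$ and vertex $z$, we have $\mu_{j,b}[z]\le3\,\hat Z_j(z)\,R(z,\mathrm{end}(b))$.*

The third shows that a round makes a small relative error, provided that no prediction is too large when the round begins.

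**Lemma 4.4.** *Suppose that $F_j(x)\le2Z(s,x)$ for all $x\in V$. Then, for every state $a$ and vertex $t$,*
$$|\mathrm{err}_{j,a}(t)|\le\frac{\epsilon}{nN}\,Z(s,t).$$

**Proof of Theorem 4.1.** We show by induction on $j$ that
$$|F_j(t)-Z(s,t)|\le\frac{j\epsilon}{n}\,Z(s,t)\qquad\text{for all }t\in V.$$
This holds for $j=0$. If it holds for some $j<n$, then the hypothesis of Lemma 4.4 is satisfied. Summing that lemma over the $N$ states in (6) gives the claim for $j+1$. The case $j=n$ is the required error bound.

Next we bound the running time. There are at most $nN$ groups. A compressed group has at most
$$L=O(n^{13}N^4B^6/\epsilon^4)$$
paths. A path has at most one extension in any given group of the next round, so each group has at most $NL$ paths before pruning. Each inner product (4) takes one dynamic program. The number of arithmetic operations is therefore polynomial.

It remains to bound the bit lengths. Let $D$ be the product of the denominators of the edge weights. The values of $\mu_j$ are integer multiples of $(DL)^{-j}$, and their sum is at most $(n\max w)^j$. Within a group, the numbers (4) have the common denominator $\prod_{z:R(u,z)>0}\big(D^{n-1}R(u,z)\big)$. Thus the residues, the inner products and the squared norms compared in Lemma 3.1 all have polynomial bit length. ∎

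**Proof of Lemma 4.2.** Let $\alpha$ be a path from $s$ to $x$, and let $\beta$ be a path from $x$ to $t$. Let $z$ be the first vertex of $\alpha$ that lies on $\beta$. Such a vertex exists because both paths contain $x$.

By the choice of $z$, the concatenation $\gamma$ of $\alpha[s,z]$ and $\beta[z,t]$ is a path from $s$ to $t$. The tuple $(\gamma,z,\alpha[z,x],\beta[x,z])$ determines $(\alpha,\beta)$, and
$$w(\alpha)\,w(\beta)=w(\gamma)\,w(\alpha[z,x])\,w(\beta[x,z]).$$
Summing over all such tuples gives
$$Z(s,x)\,Z(x,t)\le\sum_\gamma w(\gamma)\sum_{z\in\gamma}Z(z,x)\,Z(x,z)\le nB\cdot Z(s,t).\qquad∎$$

**Proof of Lemma 4.3.** Consider any nonempty group, with the notation of Section 4.1. For $z\in P$, the first kind of coordinate in (5), together with (3), gives
$$\mu''[z]\le\mu'[z]+\eta m\le(1+\eta/\theta)\,\mu'[z]\le(1+1/n)\,\mu[z].$$
For $z\notin P$ we have $\mu''[z]=0$, so the final bound holds for every $z$.

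If $\gamma$ has state $a$ and its extension $\gamma v$ has state $b$, then $a\to b$. Also, $z\in(\gamma v)^\circ$ exactly when $z\in\gamma^\circ$ or $z=\mathrm{end}(\gamma)$. Therefore,
$$\mu_{j+1,b}[z]\le\sum_{a:\,a\to b}w(a,b)\Big((1+1/n)\,\mu_{j,a}[z]+\mathbf 1[\mathrm{end}(a)=z]\,|\mu''_{j,a}|\Big).$$
All visit masses are zero in round $0$. Unrolling the recurrence and using $(1+1/n)^n\le3$, we obtain
$$\mu_{j,b}[z]\le3\sum_{i<j}\ \sum_{a:\,\mathrm{end}(a)=z}|\mu''_{i,a}|\sum_{a=a_i\to\cdots\to a_j=b}\ \prod_{l=i}^{j-1}w(a_l,a_{l+1}).$$

Fix $i$ and $a$. The endpoints of $a_i,\dots,a_j$ form a memory-$r$ walk from $z$ to $\mathrm{end}(b)$ with $j-i\le n-1$ edges. Together with $a$, this walk determines the sequence of states, and its weight is the displayed product. Hence the innermost sum is at most $R(z,\mathrm{end}(b))$. The remaining double sum equals $\hat Z_j(z)$. ∎

**Proof of Lemma 4.4.** Assume the group is nonempty, and use the notation $\mu,\mu',\mu'',m,u,P$ of Section 4.1. We bound the two sources of error separately.

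*The pruning error.* Every path in the group has $\mathrm{val}_u(\gamma)=1$, so $m\le F_j(u)\le2Z(s,u)$. Every deleted path has $\mathrm{val}_t(\gamma)\le Z(u,t)$. By (3) and Lemma 4.2,
$$\Big|\sum_\gamma\big(\mu'(\gamma)-\mu(\gamma)\big)\mathrm{val}_t(\gamma)\Big|\le2n\theta\,Z(s,u)\,Z(u,t)\le2n^2B\theta\cdot Z(s,t).\tag{7}$$

*The compression error.* For a walk $\omega$ from $u$, define
$$d(\omega)=\sum_\gamma\big(\mu''(\gamma)-\mu'(\gamma)\big)\,\mathbf 1[\omega\cap\gamma^\circ=\emptyset].$$
By the definition of the value, the compression error is
$$\mathcal E=\sum_{\beta:\ \text{path from }u\text{ to }t}w(\beta)\,d(\beta).$$
The second kind of coordinate in (5) gives, for each $z$,
$$\sum_{\omega\in\mathcal W(u,z)}w(\omega)\,d(\omega)^2\le(\eta m)^2R(u,z).$$
By the Cauchy–Schwarz inequality,
$$\sum_{\omega\in\mathcal W(u,z)}w(\omega)\,|d(\omega)|\le\eta m\,R(u,z).\tag{8}$$

Applying (8) with $z=t$ would not suffice, since $R(u,t)$ can be exponentially larger than $Z(u,t)$. Instead, we cut each continuation at its last visit to $P$.

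Every path in the support of $\mu'$ or $\mu''$ satisfies $\gamma^\circ\subseteq P$. Hence $d(\beta)$ depends only on $\beta\cap P$. If this set is empty, then $d(\beta)=|\mu''|-|\mu'|=0$. Otherwise, let $z$ be the last vertex of $\beta$ in $P$. Then $d(\beta)=d(\beta[u,z])$, the prefix $\beta[u,z]$ belongs to $\mathcal W(u,z)$, and the suffix is a path from $z$ to $t$. Thus (8) yields
$$|\mathcal E|\le\sum_{z\in P}\eta m\,R(u,z)\,Z(z,t).\tag{9}$$

We now use the fact that the vertices of $P$ survived pruning. For $z\in P$, combine (3), Lemma 4.3 and $\hat Z_j(z)\le F_j(z)\le2Z(s,z)$ to get
$$\theta m\le\mu'[z]\le\mu[z]\le6\,Z(s,z)\,R(z,u).$$
Multiplying by $R(u,z)/\theta$ gives
$$m\,R(u,z)\le\frac{6B}{\theta}\,Z(s,z).$$
Substitute this into (9), and apply Lemma 4.2 once more:
$$|\mathcal E|\le\frac{6B\eta}{\theta}\sum_{z\in P}Z(s,z)\,Z(z,t)\le\frac{6n^2B^2\eta}{\theta}\,Z(s,t)=2n^2B\theta\cdot Z(s,t).\tag{10}$$

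By (2), the bounds (7) and (10) add up to $4n^2B\theta\,Z(s,t)=\epsilon Z(s,t)/(nN)$. ∎

## 5 Two Sharp Thresholds

We now bound $B$ in two natural regimes and show that each ends at a computational threshold. The hardness proofs make long paths dominate the sum, following the amplification idea of Jerrum, Valiant and Vazirani [11].

### 5.1 The Spectral Threshold

**Theorem 5.1.** *Fix constants $C\ge0$ and $c\in(0,1)$.*

1. *There is an FPTAS for $Z(s,t)$ on directed graphs with $\rho(W)\le1+C\ln n/n$.*
2. *It is NP-hard to approximate $Z(s,t)$ within a factor of $2$ on directed graphs with $\rho(W)\le1+n^{c-1}$.*

*Proof.* For Part 1, take $r=1$, so that $N=n$. A diagonal entry of a non-negative matrix is at most its spectral radius. Hence
$$R(u,v)R(v,u)=\sum_{i,j=0}^{n-1}(W^i)_{uv}(W^j)_{vu}\le\sum_{i,j=0}^{n-1}(W^{i+j})_{uu}\le n^2\Big(1+\frac{C\ln n}{n}\Big)^{2n}.$$
So $B\le n^{2+2C}$, and Theorem 4.1 applies.

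For Part 2, we reduce from the directed Hamiltonian $s$-$t$ path problem. Let $H$ be an instance with $k\ge3$ vertices. Put $K=2^{k^2}$, $q=\lceil5/c\rceil$ and $\ell=k^q$. Replace every edge of $H$ by a directed path of $\ell$ edges. Give the first of these weight $K$ and the others weight $1$. The new graph has $n\le k^{q+2}$ vertices.

Every $\ell$-edge walk uses exactly one edge that leaves an original vertex. Thus each row of $W^\ell$ sums to at most $kK\le e^{k^2}$, and
$$\rho(W)\le e^{k^2/\ell}\le1+2k^{2-q}\le1+k^{(q+2)(c-1)}\le1+n^{c-1}.$$

If $H$ has a Hamiltonian $s$-$t$ path, then $Z(s,t)\ge K^{k-1}$. Otherwise $Z(s,t)\le k^kK^{k-2}$. The ratio of these bounds is $(2^k/k)^k>4$. ∎

### 5.2 The Degree Threshold

**Theorem 5.2.** *Consider undirected graphs of maximum degree at most $\Delta$, where $\Delta\ge3$, in which every edge has rational weight $\lambda$.*

1. *There is an FPTAS for $Z(s,t)$ when $\lambda\le1/(\Delta-1)$. Here $\Delta$ and $\lambda$ may be part of the input.*
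2. *For all fixed $\Delta$, $\lambda>1/(\Delta-1)$ and $c\in(0,1)$, it is NP-hard to approximate $Z(s,t)$ within a factor of $2^{n^{1-c}}$.*

The second part rests on the following gadget.

**Lemma 5.3.** *If $\Delta\ge3$ and $\lambda>1/(\Delta-1)$, then some graph of maximum degree at most $\Delta$ has two vertices $x,y$ of degree $1$ with $Z(x,y)\ge2$.*

**Proof of Theorem 5.2.** For Part 1, take $r=2$. At most $\Delta(\Delta-1)^{\ell-1}$ non-backtracking walks with $\ell\ge1$ edges start at a given vertex. Their total weight is at most $\Delta/(\Delta-1)\le3/2$. Hence $R(u,v)\le2n$ and $B\le4n^2$. Since $N\le2n^2$, Theorem 4.1 applies.

For Part 2, we use the NP-completeness of the Hamiltonian cycle problem on cubic graphs [8]. A cubic graph $H$ is Hamiltonian exactly when a fixed vertex $s$ has a Hamiltonian path to one of its three neighbors. It therefore suffices to decide whether $H$ has a Hamiltonian $s$-$t$ path.

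Let $H$ have $k$ vertices, and put $q=\lceil2/c\rceil$ and $\ell=k^q$. Replace each edge of $H$ by $\ell$ copies of the gadget joined in series at their terminals. The gadget has constant size, so $n=O(k\ell)$. The maximum degree is at most $\Delta$.

An $s$-$t$ path that enters one of these chains must leave it at the other end. Consequently,
$$Z(s,t)=\sum_{\gamma:\ s\text{-}t\text{ path in }H}K^{\,\text{number of edges of }\gamma},\qquad K=Z(x,y)^\ell\ge2^\ell.$$
This is at least $K^{k-1}$ if a Hamiltonian $s$-$t$ path exists. Otherwise it is at most $2^{3k/2}K^{k-2}$, because $H$ has $3k/2$ edges.

The ratio of the two bounds is at least $2^{k^q-3k/2}$. Since $q\ge3$ and $n^{1-c}=O(k^{q-1})$, the ratio exceeds $2^{2n^{1-c}}$ for all large $k$. ∎

**Proof of Lemma 5.3.** Let $b=\Delta-1$, and choose a positive integer $C$ with $(\lambda b)^C>b$. Erdős and Sachs [6] proved that, for every $g\ge3$, there is a $\Delta$-regular graph of girth at least $g$ with at most $4b^g$ vertices. Take such a graph for a large $g$. Put $\ell=Cg$ and $h=\lfloor(g-1)/2\rfloor$.

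Fix a directed edge $(x,x')$. Choose $(v_0,\dots,v_\ell)$ uniformly from the $b^{\ell-1}$ non-backtracking walks that begin with this edge. For $i<j$, the event $v_i=v_j$ requires $j-i\ge g$.

In that case, condition on $v_0,\dots,v_{j-h}$, which include $v_i$. The $b^h$ possible continuations by $h$ steps have distinct endpoints, because $2h<g$. Hence $\Pr[v_i=v_j]\le b^{-h}$. For large $g$ we have $\ell^2b^{-h}\le1/2$, so at least half of the walks are paths.

There are at most $4\Delta b^g$ directed edges. Thus at least $b^{\ell-1}/(8\Delta b^g)$ of these paths have the same last edge $(y',y)$. Delete all edges at $x$ and $y$ other than $xx'$ and $y'y$. The chosen paths survive, so
$$Z(x,y)\ge\frac{\lambda^\ell b^{\ell-1}}{8\Delta b^g}=\frac1{8\Delta b}\Big(\frac{(\lambda b)^C}{b}\Big)^g.$$
This is at least $2$ when $g$ is large. ∎

**Remark.** Longer memory gives a larger range on lattices. Fix an infinite graph of bounded degree. Let $c_i$ be the largest number of $i$-edge paths from one vertex, and let $\kappa=\inf_{i\ge1}c_i^{1/i}$ be its connective constant. For a fixed $\lambda<1/\kappa$, choose $r$ with $c_r\lambda^r\le1$.

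Any $r$ consecutive edges of a memory-$r$ walk form a path. Cutting the walk into such blocks gives $R(u,v)\le n\max_{0\le i<r}c_i\lambda^i=O(n)$. Also $N=O(n)$. Theorem 4.1 therefore gives an FPTAS on all finite subgraphs, with an exponent that does not depend on $\lambda$ or on the lattice.

## 6 Deterministic Influence Maximization

### 6.1 Preliminaries on the LT Model

An LT instance satisfies $\sum_uw(u,v)\le1$ for every vertex $v$. Each vertex draws an independent uniform threshold from $[0,1]$. Initially, the vertices of a *seed set* $S$ are active. Another vertex becomes active once the total weight from its active in-neighbors reaches its threshold.

Let $p_S(t)$ be the probability that $t$ is eventually active. Given rational vertex values $c_t\ge0$, the *spread* is
$$\sigma(S)=\sum_tc_t\,p_S(t).$$
The classical case is $c_t=1$ for all $t$. *Influence maximization* asks for a set of $k$ seeds with the largest spread, where $1\le k\le n$.

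**Live Edges.** We use the following result of Kempe, Kleinberg and Tardos [12, Claim 2.6]. Let each vertex $v$ independently select at most one incoming edge, selecting $(u,v)$ with probability $w(u,v)$. Then the set reachable from $S$ along selected edges has the same distribution as the final active set.

In particular, $\sigma$ is an average of weighted coverage functions. It is therefore monotone and submodular, with $\sigma(\emptyset)=0$.

### 6.2 Our Algorithm

**Theorem 6.1.** *On arbitrary LT instances, both $p_S(t)$ and $\sigma(S)$ admit an FPTAS. Moreover, given $k$ and $\epsilon$, one can deterministically find a set $S$ of $k$ seeds with*
$$\sigma(S)\ge(1-1/e-\epsilon)\max_{|S^*|=k}\sigma(S^*),$$
*in time polynomial in the input length and $1/\epsilon$.*

*Proof.* The cases $S=\emptyset$ and $t\in S$ are trivial. Otherwise we use the known path formula for $p_S(t)$ [4, 9], which we derive for completeness.

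Follow the selected edges backwards from $t$. The vertex $t$ is reachable from $S$ exactly when this process meets $S$ before it stops or repeats a vertex. In that case it identifies a unique path to $t$ whose first vertex, and no other, lies in $S$. A given such path $\gamma$ is selected with probability $w(\gamma)$, because its edges have distinct heads. Hence $p_S(t)$ is the total weight of these paths.

Replace $S$ by one vertex $s$ with no incoming edges, and put $w(s,v)=\sum_{u\in S}w(u,v)$ for $v\notin S$. In the new graph, $p_S(t)=Z(s,t)$. All column sums are at most $1$, so $\rho(W)\le1$. Theorem 5.1 gives an FPTAS for every $p_S(t)$, and hence for their non-negative combination $\sigma(S)$.

For maximization, run the greedy algorithm [17] with estimates of relative error $\delta=\epsilon/(2k)$. Start from $S_0=\emptyset$, and let $S_{i+1}$ be the one-vertex extension of $S_i$ with the largest estimated spread.

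Let $\mathrm{OPT}$ be the optimum. Every evaluated set has at most $k$ vertices, so every estimate has additive error at most $\delta\,\mathrm{OPT}$. By monotonicity and submodularity, some extension of $S_i$ gains at least $(\mathrm{OPT}-\sigma(S_i))/k$. Therefore,
$$\mathrm{OPT}-\sigma(S_{i+1})\le\Big(1-\frac1k\Big)\big(\mathrm{OPT}-\sigma(S_i)\big)+2\delta\,\mathrm{OPT}.$$
After $k$ steps, the gap is at most $(1/e+2k\delta)\,\mathrm{OPT}=(1/e+\epsilon)\,\mathrm{OPT}$. The algorithm calls PathPush at most $nk$ times. ∎

## 7 Other Related Work

Yin and Zhang [25] give FPTASes without degree restrictions for the hard-core model, the zero-field Ising model and colorings. Their regimes have a fixed slack $\delta$, and their running time is $(n/\epsilon)^{O_\delta(1)}$. Their error analysis uses a contracting recursion followed by analytic extrapolation. Our regimes have no slack, and Lemmas 4.2–4.4 take the place of contraction. Greedy selection as a substitute for random resampling in a particle method was proposed earlier by Lacoste-Julien, Lindsten and Bach [15]. Randomized population methods for self-avoiding walks include Grassberger's pruned-enriched algorithm [10].

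Feng, Fu and Guo [7] give a randomized approximation scheme for two-terminal reliability. They keep pools of partial explorations and track a prediction for every target, as we do with $F_j$. Their predictions are martingales, whereas we bound every increment deterministically. Lemma 4.2 is a path counterpart of Harris's inequality for connection probabilities. Its proof is a cut-and-join argument of the kind familiar from bubble estimates for self-avoiding walks [16].

Approximately counting paths of a prescribed length $k$ is a different problem, which contains the Hamiltonian path problem. The known deterministic [2] and randomized [14] algorithms take time exponential in $k$. Truncating our sums at logarithmic length would not suffice: in the running example, most of the weight lies on paths with $\Theta(\sqrt n)$ edges.

## 8 Conclusion

We have shown that weighted simple paths can be counted deterministically, within relative error $\epsilon$ and in polynomial time, up to and including spectral radius $1$. The same holds up to and including edge weight $1/(\Delta-1)$ at maximum degree $\Delta$. Unless P = NP, neither threshold can be raised by any constant. As a consequence, estimating and approximately maximizing influence in the LT model require no randomness.

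The polynomial in our running time has a large degree, which we have not tried to optimize, and we make no claim of practical efficiency. Our proof uses the fact that a self-intersection cancels the entire contribution of a walk. This fails in the Independent Cascade model, whose derandomization we leave open.
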